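\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hR}{\widehat{R}}

\title{A Short Proof of Universality for Empirical Risk Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

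\begin{abstract}
Montanari and Saeed proved that, when dimension and sample size are proportional, the minimum of a possibly non-convex empirical risk is asymptotically unchanged if the features are replaced by Gaussian vectors. Their main hypothesis is that one-dimensional projections of the features are approximately Gaussian, uniformly over a symmetric convex set containing the constraints.

We give a short proof of this theorem. The samples are modified one at a time, first to make the loss bounded and then to make the features Gaussian. The argument uses no interpolation path, derivatives, smoothing of the loss or polynomial approximation. It also needs fewer hypotheses: bounded second moments and a continuous, uniformly integrable loss are enough, and the two minima are close in $L^1$.
\end{abstract}

\section{Introduction and main result}

\subsection{Problem statement}

Let $X,G\in\R^{n\times p}$ have rows $x_i$ and $g_i$ that are i.i.d.\ copies of a random vector $x$ and of a Gaussian vector $g\sim N(\mu,\Sigma)$, respectively. Let $\eps_1,\dots,\eps_n$ be real random variables, and take $X,G,\eps_1,\dots,\eps_n$ to be independent. We are given a continuous loss $\ell:\R^{\sfk}\times\R\to\R_{\ge0}$, a continuous penalty $r:\R^{p\times\sfk}\to\R_{\ge0}$, and non-empty compact sets $\cC_{1,p},\dots,\cC_{\sfk,p}\subseteq\R^p$. Write $\cC$ for the set of $p\times\sfk$ matrices whose $j$-th column lies in $\cC_{j,p}$ for each $j$, and $\cT_p:=\bigcup_j\cC_{j,p}$ for the set of possible columns. For a matrix $Z$ with rows $z_i$, the empirical risk minimization (ERM) problem is
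\begin{equation}\label{eq:erm}
\hR_n^\star(Z):=\min_{\Theta\in\cC}\hR_n(\Theta;Z),\qquad
\hR_n(\Theta;Z):=\frac1n\sum_{i=1}^n\ell(\Theta^\sT z_i,\eps_i)+r(\Theta).
\end{equation}
As $n\to\infty$, the integer $\sfk$ and the function $\ell$ stay fixed. Everything else may vary with $n$.

Universality means that $\hR_n^\star(X)$ and $\hR_n^\star(G)$ have the same asymptotics. Matching means and covariances does not guarantee this.

\begin{example}[after Example 2 of \cite{MS}]
Let $x$ be uniform on $\{\pm1\}^p$ and $g\sim N(0,I_p)$. Take $\sfk=1$, $\cC=\{e_1\}$, $\ell(v,t)=|v|$ and $r=0$. Then $\hR_n^\star(X)=1$, whereas $\hR_n^\star(G)\to\sqrt{2/\pi}$ in probability.
\end{example}

Montanari and Saeed exclude directions such as $e_1$ by means of the following notion.

\begin{definition}[\cite{MS}]\label{def:dog}
A sequence of symmetric convex sets $\cS_p\subseteq\R^p$ is a \emph{domain of Gaussianity} if every bounded Lipschitz function $\phi:\R\to\R$ satisfies
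\[
\lim_{n\to\infty}\ \sup_{\theta\in\cS_p}\big|\E\phi(\theta^\sT x)-\E\phi(\theta^\sT g)\big|=0 .
\]
\end{definition}

\subsection{Main technical result}

We list the hypotheses that our proof uses. They are weaker than those of \cite{MS}, as we check in Corollary~\ref{cor:MS}.

\begin{assumption}[Regime]\label{ass:regime}
We have $p\le\mathsf{C}n$ for a constant $\mathsf C$.
\end{assumption}

\begin{assumption}[Second moments]\label{ass:moments}
For a constant $\sfK$, all $\theta\in\cT_p$ and all $i\le n$,
\[
\E(\theta^\sT x)^2+\E(\theta^\sT g)^2\le\sfK^2,\qquad \E\eps_i^2\le\sfK^2 .
\]
\end{assumption}

\begin{assumption}[Uniform integrability]\label{ass:ui}
As $M\to\infty$,
\[
\tau(M):=\sup_{n}\ \max_{i\le n}\ \max_{z\in\{x,g\}}\ \sup_{\Theta\in\cC}\ \E\big(\ell(\Theta^\sT z,\eps_i)-M\big)_+\longrightarrow0 .
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:regime}--\ref{ass:ui}, if $\cT_p$ is contained in a domain of Gaussianity, then
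\begin{equation}\label{eq:main}
\lim_{n\to\infty}\E\big|\hR_n^\star(X)-\hR_n^\star(G)\big|=0 .
\end{equation}
\end{theorem}

\begin{corollary}[Theorem 1 of \cite{MS}]\label{cor:MS}
Suppose that $\cT_p$ is contained in a domain of Gaussianity, and that:
\begin{enumerate}
\item[(a)] $\mathsf C^{-1}\le p/n\le\mathsf C$, the sets $\cC_{j,p}$ lie in the Euclidean ball of radius $\mathsf R$, and $r$ is locally Lipschitz uniformly in $p$;
\item[(b)] $\|\theta^\sT x\|_{\psi_2}$, $\|\Sigma^{1/2}\theta\|_2$, $\|\mu\|_2$ and $\|\eps_i\|_{\psi_2}$ are at most $\sfK$, for all $\theta\in\cT_p$ and $i\le n$;
\item[(c)] $\ell$ is either Lipschitz, or locally Lipschitz with, for some $\mathsf b\ge\mathsf a>0$,
\[
-\sfK_0+\sfK_1(\|v\|_2^{\mathsf a}+|t|^{\mathsf a})\le\ell(v,t)\le\sfK(1+\|v\|_2^{\mathsf b}+|t|^{\mathsf b}).
\]
\end{enumerate}
Then $\E\psi(\hR_n^\star(X))-\E\psi(\hR_n^\star(G))\to0$ for every bounded Lipschitz $\psi:\R\to\R$. Moreover, $\hR_n^\star(X)$ converges in probability to a constant $\rho$ if and only if $\hR_n^\star(G)$ does.
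\end{corollary}

\begin{proof}
By (a) and (b), each moment of $\theta^\sT x$, $\theta^\sT g$ and $\eps_i$ is bounded uniformly in $n$, $i$ and $\theta\in\cT_p$. In both cases of (c), $\ell$ grows at most polynomially. Hence $\E\ell(\Theta^\sT z,\eps_i)^2\le C$, and $(\ell-M)_+\le\ell^2/M$ gives $\tau(M)\le C/M$. Theorem~\ref{thm:main} applies, and both conclusions follow from Eq.~\eqref{eq:main}.
\end{proof}

\begin{remark}\label{rmk:reading}
Assumption 4 of \cite{MS} displays the first two bounds in (b) for the vectors $\theta\in\cC_{j,p}$ with $\|\theta\|_2\le1$. Up to the value of $\sfK$, this is the same as (b) if $\mathsf R\le1$ or if the $\cC_{j,p}$ are star-shaped about the origin. In general the restriction has to be read as a normalization. Indeed, the proof in \cite[Section 6.1.1]{MS} uses the bounds on all of $\cS_p$, which is more than (b) asks.

Leaving the longer vectors uncontrolled would make the statement false. To see this, take $\cC=\{0,2e_1\}$, $\cS_p=[-2e_1,2e_1]$, $\ell(v,t)=|v|$ and $r(\theta)=\|\theta-2e_1\|_2$. Let $g\sim N(0,I_p)$, and let $x$ be distributed as $g+nBe_1$, with $B$ an independent Bernoulli$(n^{-1/2})$ variable. The two laws are within $n^{-1/2}$ in total variation, yet $\hR_n^\star(X)\to2$ and $\hR_n^\star(G)\to2\sqrt{2/\pi}$ in probability.
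\end{remark}

\subsection{Proof technique}

The proof rests on two observations about the effect of a single sample.

The first is that, for any functions $h$ and $f$,
\[
\min(h+f\wedge M)=\min(h+f)\wedge(\min h+M).
\]
Take $f$ to be the loss of one sample and $h$ the rest of the objective. The identity shows that capping $f$ at $M$ matters only if $f$ exceeds $M$ at a minimizer of $h$, and that point is independent of the sample. Capping the losses one after another therefore costs at most $\tau(M)$ in total. This reduces the theorem to bounded losses at the outset.

As in \cite{MS}, we then replace the minimum by a free energy over a net. Adding a sample with loss $f$ changes the free energy by exactly $-(n\beta)^{-1}\log\sum_\Theta\pi(\Theta)e^{-\beta f(\Theta)}$, where $\pi$ is the Gibbs measure of the other samples. The second observation is that, for bounded $f$, we can replace $\pi$ by $m$ independent draws from it. The error in the logarithm is $O(m^{-1/2})$ whatever $\pi$ is. What remains depends on only $m\sfk$ projections of the new feature vector, and these are jointly close to Gaussian.

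The following table compares the two proofs step by step.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.19\textwidth}p{0.44\textwidth}p{0.27\textwidth}}
\hline
Step & In \cite{MS} & Here\\
\hline
General losses & Two auxiliary classes of losses, mollification, Lipschitz envelopes & The cap $\ell\wedge M$\\
Error of the net & Tail bounds for a restricted operator norm, gradient estimates & One Rademacher average\\
From $X$ to $G$ & Differentiation along $X\sin t+G\cos t$, domination of the derivative, a leave-one-out bound for $\psi'$ & A telescoping sum and the Efron--Stein inequality\\
Gibbs averages & Polynomial approximation of $1/x$, exponential moments for the remainder & Variance of a sample mean\\
Joint normality & Gaussian smoothing, Fourier inversion, extension to unbounded test functions & A convergent subsequence\\
\hline
\end{tabular}
\end{center}

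\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:related} describes earlier work and the origin of the ideas we use.
\item Section~\ref{sec:learning} deduces universality of the training error, including for binary labels.
\item Section~\ref{sec:proofs} contains the complete proof of Theorem~\ref{thm:main}.
\end{itemize}

\subsection{Definitions and notations}

We write $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. The subgaussian norm is $\|\cdot\|_{\psi_2}$. Constants $C$ may depend on $\ell$ and on the sans-serif parameters, but not on $n$. A further dependence on $\eta$ is written $C(\eta)$. Besides basic properties of weak convergence, we use three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Covering.} For any seminorm on $\R^d$, a ball of radius $R$ can be covered by at most $(1+2R/\delta)^d$ closed balls of radius $\delta$. (Apply \cite[Lemma 5.7]{Wai} to the quotient by the kernel.)
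\item[(F2)] \emph{Symmetrization and contraction} \cite[Lemmas 26.2 and 26.9]{SB}. If $w_i$ are i.i.d.\ integrable random vectors and $\sigma_i$ are independent uniform signs, then
\[
\E\sup_{\|u\|_2\le1}\sum_{i=1}^n\big(|u^\sT w_i|-\E|u^\sT w_i|\big)\le2\,\E\Big\|\sum_{i=1}^n\sigma_iw_i\Big\|_2 .
\]
\item[(F3)] \emph{Efron--Stein} \cite[Corollary 3.2]{BLM}. If a function of $n$ independent variables changes by at most $c$ when one variable is changed, then its variance is at most $nc^2/4$.
\end{itemize}

\section{Related literature}\label{sec:related}

Corollary~\ref{cor:MS} is due to Montanari and Saeed \cite{MS}. Their method was adapted to mixture distributions by Dandi et al.\ \cite{DSKLZ} and to ellipsoid fitting by Bandeira and Maillard \cite{BM}. Both papers retain the continuous interpolation, and we know of no earlier proof of the full theorem that avoids it.

We use no result of \cite{MS}, but we keep three of its ideas: the free energy over a net, the reduction to finitely many replicas, and the use of symmetry and convexity of $\cS_p$ to pass from one projection to several. A leave-one-out comparison also appears in \cite[Appendix A.1.4]{MS}. It compares $\ell$ with a Lipschitz minorant that controls $\ell$ polynomially, and the lower bound in (c) serves to construct that minorant. Lemma~\ref{lem:trunc} below caps one loss at a time, which lets the minorant be bounded. We have not seen it stated elsewhere.

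Exchanging variables one at a time is Lindeberg's method \cite{Lin,Cha}, brought to statistical learning by Korada and Montanari \cite{KM}. Hu and Lu \cite{HL} exchange entire rows in strongly convex random features problems, and Wen et al.\ \cite{WHLFM} use row exchanges for random features in the quadratic scaling. Koehler and Sohn \cite{KS} exchange rows for the squared loss, stabilizing the minimizer with a self-concordant barrier. Their result needs no domain of Gaussianity and is not implied by Theorem~\ref{thm:main}.

The closest precedents for Lemma~\ref{lem:free} concern perceptron models. Talagrand \cite[Section 9.9]{Tal} and Nakajima and Sun \cite{NS} prove universality for Ising perceptrons whose disorder has i.i.d.\ entries. The latter combine estimates for adding one constraint with a central limit theorem in bounded dimension, and our lemma has the same structure. Replacing an average by a sample of fixed size is Maurey's empirical method \cite{Pis}. Camilli et al.\ \cite[Lemma E.1]{CCGM} apply such sampling to the one-sample increment of a free energy, in order to compare two Gaussian fields.

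\section{Universality in statistical learning}\label{sec:learning}

In supervised learning, the label $y_i$ is a function of $\eps_i$ and of $\Theta^{\star\sT}x_i$, for a deterministic $\Theta^\star\in\R^{p\times\sfk^\star}$. As noted in \cite{MS}, this is problem~\eqref{eq:erm} with $\sfk+\sfk^\star$ columns, the last $\sfk^\star$ constraint sets being singletons. Accordingly, $\cT_p$ now includes the columns of $\Theta^\star$. If the resulting loss is continuous, Theorem~\ref{thm:main} applies directly.

The remaining case of \cite[Theorem 2]{MS} is that of binary labels. Fix a continuous $q:\R^{\sfk^\star}\to[0,1]$ and let the $\eps_i$ be uniform on $[0,1]$. Given features $z_i$, set $y_i=+1$ if $\eps_i\le q(\Theta^{\star\sT}z_i)$, and $y_i=-1$ otherwise. The $i$-th loss is $L(\Theta^\sT z_i,y_i)$, where $L(\,\cdot\,,\pm1)$ are non-negative and Lipschitz.

\begin{corollary}
In this model, Eq.~\eqref{eq:main} holds under Assumptions~\ref{ass:regime} and~\ref{ass:moments}, provided that $\cT_p$ is contained in a domain of Gaussianity.
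\end{corollary}

\begin{proof}
The losses have bounded second moments, so $\tau(M)\le C/M$. Lemma~\ref{lem:trunc} below uses continuity only in the optimized variable $\Theta$, so we may assume $L\le M$. For $s>0$ let $\chi_s(u):=(u_+/s)\wedge1$ and
\[
\ell_s(v,v^\star,t):=L(v,-1)+\chi_s\big(q(v^\star)-t\big)\big(L(v,1)-L(v,-1)\big).
\]
This loss is continuous with values in $[0,M]$, so Theorem~\ref{thm:main} applies to it. It agrees with the $i$-th original loss for all $\Theta$, unless $0\le q(\Theta^{\star\sT}z_i)-\eps_i<s$. That event has probability at most $s$. Passing to $\ell_s$ thus changes each minimum by at most $Ms$ in $L^1$, and we let $s\to0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

The hypotheses of Theorem~\ref{thm:main} are in force throughout this section. The letter $Z$ stands for either $X$ or $G$, and $z_i$ for its rows.

\subsection{Proof of Theorem~\ref{thm:main}}

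For a finite set $\cN\subseteq\cC$ and $\beta>0$, define the soft minimum and the free energy by
\[
\Phi_\beta(h):=-\frac1\beta\log\sum_{\Theta\in\cN}e^{-\beta h(\Theta)},\qquad
F_\beta(Z):=\frac1n\,\Phi_\beta\big(n\hR_n(\,\cdot\,;Z)\big).
\]
Comparing the sum with its largest term gives
\begin{equation}\label{eq:softmin}
0\le\min_{\Theta\in\cN}\hR_n(\Theta;Z)-F_\beta(Z)\le\frac{\log|\cN|}{\beta n}.
\end{equation}
The theorem follows from three lemmas, proved in the next three subsections.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\hR^\star_{n,M}(Z)$ be the minimum in Eq.~\eqref{eq:erm} with loss $\ell\wedge M$. Then
\[
\E\big|\hR_n^\star(Z)-\hR_{n,M}^\star(Z)\big|\le\tau(M).
\]
\end{lemma}

\begin{lemma}[Discretization]\label{lem:net}
Suppose $\ell\le M$. For each $\eta>0$ there is a deterministic set $\cN\subseteq\cC$, the same for $X$ and $G$, such that $\log|\cN|\le C(\eta)n$ and
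\[
0\le\E\Big[\min_{\Theta\in\cN}\hR_n(\Theta;Z)-\hR_n^\star(Z)\Big]\le C\eta .
\]
\end{lemma}

\begin{lemma}[Free energy]\label{lem:free}
Suppose $\ell\le M$. For each fixed $\beta>0$ and any sequence of deterministic non-empty finite sets $\cN\subseteq\cC$, we have $\E F_\beta(X)-\E F_\beta(G)\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\ell\le M$. By Lemmas~\ref{lem:net} and~\ref{lem:free} and Eq.~\eqref{eq:softmin},
\[
\limsup_{n\to\infty}\big|\E\hR_n^\star(X)-\E\hR_n^\star(G)\big|\le2C\eta+\frac{2C(\eta)}{\beta}.
\]
Letting $\beta\to\infty$ and then $\eta\to0$ shows that the left side is zero. Changing one pair $(z_i,\eps_i)$ moves $\hR_n^\star(Z)$ by at most $M/n$, so its variance is at most $M^2/(4n)$ by (F3). This proves Eq.~\eqref{eq:main} for bounded losses.

For general $\ell$, apply the bounded case to $\ell\wedge M$. By Lemma~\ref{lem:trunc}, the limit superior of $\E|\hR_n^\star(X)-\hR_n^\star(G)|$ is at most $2\tau(M)$. Now let $M\to\infty$.
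\end{proof}

Lemmas~\ref{lem:trunc} and~\ref{lem:free} both start from Lindeberg's telescoping bound. Let $\Phi$ be either the minimum over $\cC$ or $\Phi_\beta$. Let $(f_i,f_i')$, $i\le n$, be independent pairs of random non-negative continuous functions on $\cC$, integrable at each point. Then
\begin{equation}\label{eq:exchange}
\frac1n\Big|\E\Phi\Big(nr+\sum_{i}f_i\Big)-\E\Phi\Big(nr+\sum_{i}f_i'\Big)\Big|
\le\max_{i\le n}\,\sup_h\big|\E\Phi(h+f_i)-\E\Phi(h+f_i')\big|,
\end{equation}
where $h$ ranges over \emph{deterministic} continuous functions on $\cC$. Indeed, put $h_i:=nr+\sum_{j<i}f_j'+\sum_{j>i}f_j$. The difference of expectations on the left equals $\sum_i\E[\Phi(h_i+f_i)-\Phi(h_i+f_i')]$. In the $i$-th term we condition on $h_i$, which is independent of $(f_i,f_i')$.

\subsection{Truncating the loss: Proof of Lemma~\ref{lem:trunc}}

Let $f_i(\Theta):=\ell(\Theta^\sT z_i,\eps_i)$. Fix a deterministic $h$ and a minimizer $\Theta_h$ of $h$ on $\cC$. Since $\min(h+f_i\wedge M)=\min(h+f_i)\wedge(\min h+M)$, we have
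\[
\min(h+f_i)-\min(h+f_i\wedge M)=\big(\min(h+f_i)-\min h-M\big)_+\le\big(f_i(\Theta_h)-M\big)_+ .
\]
As $\Theta_h$ is deterministic, the right side has expectation at most $\tau(M)$. Equation~\eqref{eq:exchange} with $f_i'=f_i\wedge M$ now gives $\E[\hR_n^\star(Z)-\hR_{n,M}^\star(Z)]\le\tau(M)$, and the integrand is non-negative.\qed

\subsection{Passing to a net: Proof of Lemma~\ref{lem:net}}

We measure distances through the second moments of the features. Projecting $x$ and $g$ onto the span of $\cT_p$ does not change the risk on $\cC$, so in this proof we may take them to be square integrable. Set
\[
A:=\big(\E xx^\sT+\E gg^\sT\big)^{1/2},\qquad\|\Theta\|_A:=\sum_{j\le\sfk}\|A\theta_j\|_2,
\]
where $\theta_j$ are the columns of $\Theta$. By Assumption~\ref{ass:moments}, $\|\Theta\|_A\le\sfk\sfK$ on $\cC$. Almost surely $z_i$ lies in the range of $A$, so $z_i=Aw_i$ with $w_i:=A^\dagger z_i$ and $\E w_iw_i^\sT\preceq I_p$. (Here $A^\dagger$ is the pseudoinverse.) Hence, for all $\Theta\in\R^{p\times\sfk}$,
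\begin{equation}\label{eq:W}
\frac1n\sum_{i=1}^n\|\Theta^\sT z_i\|_1\le W\|\Theta\|_A,\qquad W:=\sup_{\|u\|_2\le1}\frac1n\sum_{i=1}^n|u^\sT w_i| .
\end{equation}
Since $\E|u^\sT w_i|\le\|u\|_2$ and $\E\|\sum_i\sigma_iw_i\|_2^2\le np$, fact (F2) gives $\E W\le1+2\sqrt{p/n}\le C$.

By uniform continuity on compact sets, there is $a=a(\eta)\in(0,1]$ such that $|\ell(v',t)-\ell(v,t)|\le\eta$ whenever $\|v\|_1+|t|\le M/\eta$ and $\|v'-v\|_1\le a$. It follows that, for all $v,v',t$,
\begin{equation}\label{eq:modulus}
|\ell(v',t)-\ell(v,t)|\le\eta\big(1+\|v\|_1+|t|\big)+\frac Ma\|v'-v\|_1,
\end{equation}
because the right side exceeds $M$ when either of the two conditions fails.

By (F1), we can cover $\cC$ by at most $e^{C(\eta)n}$ closed $\|\cdot\|_A$-balls of radius $\eta a/M$. For each ball that meets $\cC$, choose a minimizer of $r$ on the intersection, and let $\cN$ consist of these points. Every $\Theta\in\cC$ then has some $\Theta'\in\cN$ with $r(\Theta')\le r(\Theta)$ and $\|\Theta'-\Theta\|_A\le2\eta a/M$. By Eqs.~\eqref{eq:W} and~\eqref{eq:modulus},
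\[
\hR_n(\Theta';Z)-\hR_n(\Theta;Z)\le\eta\Big(1+\sfk\sfK W+\frac1n\sum_{i=1}^n|\eps_i|+2W\Big).
\]
The right side does not depend on $\Theta$ and has expectation at most $C\eta$.\qed

\subsection{Universality of the free energy: Proof of Lemma~\ref{lem:free}}

We first extend Definition~\ref{def:dog} to a fixed number of projections, by the Cram\'er--Wold argument.

\begin{lemma}\label{lem:cw}
Fix $d\ge1$ and a bounded continuous $\varphi:\R^d\times\R\to\R$. With $H$ ranging over the $p\times d$ matrices with columns in $\cT_p$,
\[
\Delta_n(\varphi):=\max_{i\le n}\,\sup_H\big|\E\varphi(H^\sT x,\eps_i)-\E\varphi(H^\sT g,\eps_i)\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $H_n$ and $i_n$ for which the difference stays away from zero. Assumption~\ref{ass:moments} gives tightness, so along a further subsequence $H_n^\sT x$, $H_n^\sT g$ and $\eps_{i_n}$ converge in law, say to $U$, $V$ and $\xi$.

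If $\|s\|_1\le1$, then $H_ns\in\cS_p$, because $\cS_p$ is symmetric and convex. Definition~\ref{def:dog} therefore gives $\E\phi(s^\sT U)=\E\phi(s^\sT V)$ for every bounded Lipschitz $\phi$. Taking $\phi=\cos(\lambda\,\cdot)$ and $\phi=\sin(\lambda\,\cdot)$ for $\lambda\in\R$, we see that $U$ and $V$ have the same characteristic function. By independence, $(H_n^\sT x,\eps_{i_n})$ and $(H_n^\sT g,\eps_{i_n})$ converge to the same product law. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Given $h$, let $\pi$ be the probability measure on $\cN$ proportional to $e^{-\beta h}$. For any $f$,
\[
\Phi_\beta(h+f)=\Phi_\beta(h)-\frac1\beta\log\sum_{\Theta\in\cN}\pi(\Theta)e^{-\beta f(\Theta)} .
\]
Write $Q_\pi(z,t):=\sum_\Theta\pi(\Theta)e^{-\beta\ell(\Theta^\sT z,t)}$. Applying Eq.~\eqref{eq:exchange} with $f_i(\Theta)=\ell(\Theta^\sT x_i,\eps_i)$ and $f_i'(\Theta)=\ell(\Theta^\sT g_i,\eps_i)$ yields
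\begin{equation}\label{eq:onerow}
\beta\,\big|\E F_\beta(X)-\E F_\beta(G)\big|\le\max_{i\le n}\,\sup_\pi\big|\E\log Q_\pi(x,\eps_i)-\E\log Q_\pi(g,\eps_i)\big|,
\end{equation}
where $\pi$ ranges over deterministic probability measures on $\cN$.

Fix $\pi$ and an integer $m$. Draw $\Theta_1,\dots,\Theta_m$ i.i.d.\ from $\pi$, independently of everything else, and let $H:=[\Theta_1|\cdots|\Theta_m]\in\R^{p\times m\sfk}$. Define
\[
\varphi_m(v_1,\dots,v_m,t):=\log\Big(\frac1m\sum_{l=1}^me^{-\beta\ell(v_l,t)}\Big).
\]
This function is bounded and continuous, and depends on neither $n$ nor $\pi$. For fixed $(z,t)$, the sample mean $m^{-1}\sum_l e^{-\beta\ell(\Theta_l^\sT z,t)}$ has expectation $Q_\pi(z,t)$ and variance at most $1/m$. Both it and $Q_\pi(z,t)$ lie in $[e^{-\beta M},1]$, where the logarithm is $e^{\beta M}$-Lipschitz. Thus
\[
\E_H\big|\log Q_\pi(z,t)-\varphi_m(H^\sT z,t)\big|\le\frac{e^{\beta M}}{\sqrt m}\qquad\text{for all }z,t .
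\]
Use this at $(x,\eps_i)$ and at $(g,\eps_i)$ in Eq.~\eqref{eq:onerow}, and then condition on $H$, whose columns lie in $\cT_p$. We obtain
\[
\beta\,\big|\E F_\beta(X)-\E F_\beta(G)\big|\le\frac{2e^{\beta M}}{\sqrt m}+\Delta_n(\varphi_m).
\]
By Lemma~\ref{lem:cw}, the last term vanishes as $n\to\infty$ with $m$ fixed. Letting $m\to\infty$ afterwards finishes the proof.
\end{proof}

\begin{thebibliography}{WHL+25}

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem[BM23]{BM}
A.~S.~Bandeira and A.~Maillard, \emph{Exact threshold for approximate ellipsoid fitting of random points}, arXiv:2310.05787.

\bibitem[CCGM26]{CCGM}
F.~Camilli, P.~Contucci, F.~Gerace and E.~Mingione, \emph{Free energy of single-layer neural networks: General bounds beyond convexity and an exact Gaussian-mixture formula}, arXiv:2612.04281.

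\bibitem[Cha06]{Cha}
S.~Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann.\ Probab.\ \textbf{34} (2006), 2061--2076.

\bibitem[DSK+23]{DSKLZ}
Y.~Dandi, L.~Stephan, F.~Krzakala, B.~Loureiro and L.~Zdeborov\'a, \emph{Universality laws for Gaussian mixtures in generalized linear models}, NeurIPS 2023, arXiv:2302.08933.

\bibitem[HL20]{HL}
H.~Hu and Y.~M.~Lu, \emph{Universality laws for high-dimensional learning with random features}, arXiv:2009.07669.

\bibitem[KM11]{KM}
S.~B.~Korada and A.~Montanari, \emph{Applications of the Lindeberg principle in communications and statistical learning}, IEEE Trans.\ Inform.\ Theory \textbf{57} (2011), 2440--2450.

\bibitem[KS26]{KS}
F.~Koehler and Y.~Sohn, \emph{Universality and sharp thresholds for ellipsoid fitting}, arXiv:2608.27372.

\bibitem[Lin22]{Lin}
J.~W.~Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math.\ Z.\ \textbf{15} (1922), 211--225.

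\bibitem[MS22]{MS}
A.~Montanari and B.~Saeed, \emph{Universality of empirical risk minimization}, arXiv:2202.08832; extended abstract in COLT 2022. Numbering refers to the revised arXiv version.

\bibitem[NS22]{NS}
S.~Nakajima and N.~Sun, \emph{Sharp threshold sequence and universality for Ising perceptron models}, arXiv:2204.03469.

\bibitem[Pis81]{Pis}
G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique.

\bibitem[SB14]{SB}
S.~Shalev-Shwartz and S.~Ben-David, \emph{Understanding Machine Learning}, Cambridge University Press, 2014.

\bibitem[Tal11]{Tal}
M.~Talagrand, \emph{Mean Field Models for Spin Glasses, Volume II}, Springer, 2011.

\bibitem[Wai19]{Wai}
M.~J.~Wainwright, \emph{High-Dimensional Statistics}, Cambridge University Press, 2019.

\bibitem[WHL+25]{WHLFM}
G.~G.~Wen, H.~Hu, Y.~M.~Lu, Z.~Fan and T.~Misiakiewicz, \emph{When does Gaussian equivalence fail and how to fix it: Non-universal behavior of random features with quadratic scaling}, arXiv:2512.03325.

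\end{thebibliography}

\end{document}
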